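# A short proof of the Bethe formula for attractive factor models of large girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the free energy density of a concave factor model on biregular graphs of large girth converges to the Bethe approximation. The proof works on a single finite graph at a fixed temperature and gives the error bound $O(\mathrm{girth}^{-1/2})$. It applies to all binary models with supermodular interactions. The convergence statement is the main theorem of Mészáros (arXiv:2011.06564). His formula for the limit depends on a lemma that fails for some interactions. We recover his formula whenever that lemma holds, and we give the correct limit in all cases.

## 1. Introduction

### The theorem

Fix integers $d,k\ge2$, a concave sequence $h_0,\dots,h_k$, and $\beta\ge0$. Put $\psi_i=e^{-\beta h_i}$. A *$(d,k)$-biregular factor graph* $G$ is a finite bipartite graph with a set $V$ of variables of degree $d$ and a set $A$ of factors of degree $k$. For $x\in\{0,1\}^V$, let $x_a$ be the restriction of $x$ to the neighbourhood $\partial a$ of $a$, and let $|x_a|$ be its number of ones. Set
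$$
Z_G(\beta)=\sum_{x\in\{0,1\}^V}\prod_{a\in A}\psi_{|x_a|},\qquad \Phi_G(\beta)=\frac{\log Z_G(\beta)}{|V|}.
$$
Following Mészáros [M], define
$$
\Phi(\beta,t)=\frac dk\log\sum_{i=0}^k\binom ki\psi_ie^{it}-(d-1)\log\bigl(1+e^{dt/(d-1)}\bigr),
$$
$$
F(\beta,t)=-t+(d-1)\log\frac{\sum_{i=0}^{k-1}\binom{k-1}i\psi_{i+1}e^{it}}{\sum_{i=0}^{k-1}\binom{k-1}i\psi_{i}e^{it}}.
$$
The zeros of $F$ are the homogeneous belief propagation fixed points, and $\Phi(\beta,t)$ is the Bethe approximation at such a point. Our expression for $\Phi$ equals the one in [M], because the binary entropy of $p=e^s/(1+e^s)$ is $H_2(p)=\log(1+e^s)-sp$.

In [M] the sequence is also *symmetric*, meaning $h_i=h_{k-i}$. The limit is described there through a function $\mathfrak g$, which is defined by the following assertion [M, Lemma 2].

> **(Z)** There are $\beta_c\in(0,\infty]$ and a differentiable increasing function $\mathfrak g:(\beta_c,\infty)\to(0,\infty)$, tending to $0$ as $\beta\downarrow\beta_c$, with the following property. If we set $\mathfrak g(\beta)=0$ for $\beta\le\beta_c$, then for each $\beta\ge0$ the zeros of $F(\beta,\cdot)$ are exactly $0$ and $\pm\mathfrak g(\beta)$.

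**Theorem 1.** *Let $h$ be concave and let $L=\beta\max_i|h_{i+1}-h_i|$.*

*(a) The function $\Phi(\beta,\cdot)$ attains its maximum $\Phi^*(\beta)$ at a zero of $F(\beta,\cdot)$. If $R\ge1$ is an integer and $G$ is $(d,k)$-biregular with girth at least $4R$, then*
$$
0\le\Phi_G(\beta)-\Phi^*(\beta)\le\frac{dL}{2\sqrt R}.
$$
*In particular, $\Phi_{G_n}(\beta)\to\Phi^*(\beta)$ for every sequence of such graphs whose girth tends to infinity.*

*(b) If $h$ is symmetric and (Z) holds, then $\Phi^*(\beta)=\Phi(\beta,\mathfrak g(\beta))$ for all $\beta\ge0$.*

Part (a) proves the convergence theorem [M, Theorem 1] for all parameters. Part (b) is the formula of [M, Theorem 3]. We state (Z) as a hypothesis in (b) because it is false in general. Section 6 gives a counterexample, in which both natural ways of defining $\mathfrak g$ without (Z) give the wrong limit.

### Previous results

For $k=2$ the model is the ferromagnetic Ising model, and convergence is due to Dembo and Montanari [DM]. Their interpolation method was developed by Dembo, Montanari and Sun [DMS] and by Sly and Sun [SS]. Ferromagnetic Potts and random cluster models on regular graphs, which can have discontinuous transitions, were treated in [DMSS] and [BBC]. Ruozzi [R] proved that the Bethe approximation is a lower bound for every log-supermodular binary model.

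The only earlier argument I know for general $k$ is that of [M]. It quotes Ruozzi's theorem for the lower bound. For the upper bound, it:

- classifies the zeros of $F$;
- passes to Gibbs measures on the infinite tree and represents the extremal ones by messages;
- optimizes the energy over these messages, using the FKG and Newton inequalities;
- integrates in $\beta$, which requires $\mathfrak g$ to be continuous.

### What is new

Our upper bound uses none of these steps. We generate a Gibbs sample from independent uniform labels. We replace each spin by its conditional expectation given the nearby labels, and round all these expectations at one common threshold. Supermodularity controls the energy of the result, and the chain rule controls its entropy. We also give a short induction for Ruozzi's lower bound, so the paper relies only on textbook inequalities and basic properties of entropy.

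Neither bound uses regularity, so we prove them in general. Let $G=(V,A,E)$ be any finite simple bipartite graph in which each variable $v$ has degree $d_v\ge1$. Give each factor $a$ a function $w_a:\{0,1\}^{\partial a}\to\mathbb R$ that is *supermodular*:
$$
w_a(x)+w_a(y)\le w_a(x\vee y)+w_a(x\wedge y).
$$
Let $Z=\sum_x\exp\sum_aw_a(x_a)$.

A *consistent family* $\tau$ consists of probability laws $\tau_a$ on $\{0,1\}^{\partial a}$ and $\tau_v$ on $\{0,1\}$ such that $\tau_v$ is the $v$-marginal of $\tau_a$ whenever $v\in\partial a$. Writing $H$ for Shannon entropy, put
$$
\mathcal B(\tau)=\sum_a\bigl(\mathbb E_{\tau_a}w_a+H(\tau_a)\bigr)-\sum_v(d_v-1)H(\tau_v),\qquad \log Z_B=\max_\tau\mathcal B(\tau).
$$

**Theorem 2.** *Suppose that flipping one coordinate changes each $w_a$ by at most $L$, and that $G$ has girth at least $4R$ for an integer $R\ge1$. Then*
$$
\log Z_B\le\log Z\le\log Z_B+\frac{L|E|}{2\sqrt R}.
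$$

The first inequality is Ruozzi's. To my knowledge the second is new. It covers, for example, ferromagnetic Ising models on large girth graphs with external fields of both signs, a case in which Can and van der Hofstad [CH] describe the Bethe prediction as believed to hold.

Several ingredients have well-known antecedents. Lemma 3 and threshold rounding come from submodular optimization [E, L]. Sequential sampling appears in the transport proof of the four functions theorem [GRST]. Step 4 of Section 3 is a version of the edge–vertex entropy inequality for factors of i.i.d. processes; see [BS], and [CHV] for a proof without counting. Bethe lower bounds have been proved by other one-variable-at-a-time arguments in [WJ] and [SV].

## 2. Two elementary facts

The *Gibbs inequality* says that, for a real function $f$ and a probability law $\nu$ on a finite set,
$$
\mathbb E_\nu f+H(\nu)\le\log\sum_xe^{f(x)},\qquad\text{with equality if }\nu\propto e^f. \tag{1}
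$$
It is Jensen's inequality for the logarithm.

**Lemma 3.** *Let $w:\{0,1\}^\ell\to\mathbb R$ be supermodular. Let $\mathbf 1_i$ be the vector consisting of $i$ ones followed by zeros, and put $c_i=w(\mathbf 1_i)-w(\mathbf 1_{i-1})$. Then*
$$
w(x)\le w(\mathbf 0)+\sum_ic_ix_i
$$
*for all $x$, with equality at $x=\mathbf 1_0,\dots,\mathbf 1_\ell$.*

*Proof.* Write $w(x)-w(\mathbf 0)=\sum_i\bigl(w(x\wedge\mathbf 1_i)-w(x\wedge\mathbf 1_{i-1})\bigr)$. If $x_i=0$, the $i$th term vanishes. If $x_i=1$, it is at most $c_i$, by supermodularity applied to $x\wedge\mathbf 1_i$ and $\mathbf 1_{i-1}$. The equality cases follow by telescoping. ∎

## 3. The upper bound in Theorem 2

### Step 1: sample, average locally, and round

Identify $V$ with $\{1,\dots,n\}$, and let $\mu(x)=Z^{-1}\exp\sum_aw_a(x_a)$. Take independent uniform labels $U_1,\dots,U_n\in[0,1]$. Generate $X\sim\mu$ one coordinate at a time:
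$$
p_v=\mu(x_v=1\mid x_{<v}=X_{<v}),\qquad X_v=\mathbb 1\{U_v<p_v\}.
$$
Thus $p_v$ is a function of $U_{<v}$. The equality case of (1) and the chain rule give
$$
\log Z=\sum_a\mathbb E\,w_a(X_a)+\sum_v\mathbb E\,H_2(p_v). \tag{2}
$$

Let $B_r(v)$ be the set of variables at distance at most $2r$ from $v$ in $G$, and put $m_v^r=\mathbb E[X_v\mid U_{B_r(v)}]$. This is a martingale in $r$. Its increments are orthogonal, so
$$
\sum_{r=0}^{R-1}\mathbb E(m_v^{r+1}-m_v^r)^2\le\operatorname{Var}X_v\le\frac14.
$$
By Cauchy–Schwarz, $\sum_{r=0}^{R-1}\mathbb E|m_v^{r+1}-m_v^r|\le\sqrt R/2$. Multiply by $d_v$ and sum over $v$. It follows that some $r\in\{0,\dots,R-1\}$ satisfies
$$
\sum_vd_v\,\mathbb E|m_v^{r+1}-m_v^r|\le\frac{|E|}{2\sqrt R}. \tag{3}
$$

Fix this $r$ and write $m_v=m_v^r$. Since the labels are independent, we may take
$$
m_v=S_v(U_v),\qquad\text{where}\quad S_v(u)=\mathbb P\bigl(p_v>u\bigm|U_j:\ j\in B_r(v),\ j<v\bigr).
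$$
For $\theta\in(0,1)$ define the rounded configuration $Y^\theta$ by
$$
Y_v^\theta=\mathbb 1\{m_v>\theta\}.
$$
Then $Y_v^\theta$ depends only on the labels $U_j$ with $j\in B_r(v)$ and $j\le v$, and $\int_0^1Y_v^\theta\,d\theta=m_v$.

### Step 2: the energy term loses little

Fix a factor $a$. List $\partial a$ in order of decreasing $m_v$, breaking ties by index. Let $c_{a,v}$ be the coefficients given by Lemma 3 for $w_a$ in this random order. Then $|c_{a,v}|\le L$. Every $Y_a^\theta$ is one of the equality cases of the lemma, so
$$
w_a(X_a)-\int_0^1w_a(Y_a^\theta)\,d\theta\le\sum_{v\in\partial a}c_{a,v}(X_v-m_v).
$$
The coefficient $c_{a,v}$ is determined by $(m_u)_{u\in\partial a}$. Since $B_r(u)\subseteq B_{r+1}(v)$ for $u,v\in\partial a$, it is a function of $U_{B_{r+1}(v)}$. Hence
$$
\mathbb E\bigl[c_{a,v}(X_v-m_v)\bigr]=\mathbb E\bigl[c_{a,v}(m_v^{r+1}-m_v^r)\bigr]\le L\,\mathbb E|m_v^{r+1}-m_v^r|.
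$$
Summing over $a$ and using (3), we get
$$
\sum_a\mathbb E\,w_a(X_a)\le\int_0^1\sum_a\mathbb E\,w_a(Y_a^\theta)\,d\theta+\frac{L|E|}{2\sqrt R}. \tag{4}
$$

### Step 3: the entropy term is preserved

Condition on $U_{<v}$, which fixes the function $S_v$. This function is nonincreasing and right-continuous, and $S_v(1)=0$. So $\{u\in[0,1]:S_v(u)>\theta\}$ is an interval $[0,q_v^\theta)$, and $Y_v^\theta$ equals $1$ with conditional probability $q_v^\theta$.

For $u\in[0,1]$ we have $q_v^\theta>u$ if and only if $\theta<S_v(u)$. Thus, when $\theta$ is uniform, $q_v^\theta$ has tail function $S_v$. By definition, $S_v$ is also the conditional tail function of $p_v$. Therefore
$$
\int_0^1H_2(q_v^\theta)\,d\theta=\mathbb E\bigl[H_2(p_v)\bigm|U_j:\ j\in B_r(v),\ j<v\bigr].
$$
Taking expectations gives
$$
\mathbb E\,H_2(p_v)=\int_0^1H(Y_v^\theta\mid U_{<v})\,d\theta. \tag{5}
$$

### Step 4: comparison with the Bethe entropy

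This is the only step that uses the girth. Fix $\theta$ and write $Y=Y^\theta$. We claim that
$$
\sum_vH(Y_v\mid U_{<v})\le\sum_aH(Y_a)-\sum_v(d_v-1)H(Y_v). \tag{6}
$$

For $j\in V$ and $T\subseteq V$, let
$$
I_j(T)=I(Y_T;U_j\mid U_{<j})=H(Y_T\mid U_{<j})-H(Y_T\mid U_{\le j}),
$$
and write $I_j(v)$ for $I_j(\{v\})$. This conditional mutual information is nonnegative and increasing in $T$. It has three further properties:

- $\sum_jI_j(T)=H(Y_T)$, because $Y$ is a function of the labels.
- $I_j(j)=H(Y_j\mid U_{<j})$, because $Y_j$ is a function of $U_{\le j}$.
- $I_j(v)=0$ for $v\notin B_r(j)$, because $U_j$ is then independent of $(Y_v,U_{<j})$.

Fix $j$. Call a factor a *child* of $v\in B_r(j)$ if it is adjacent to $v$ and farther from $j$ than $v$ is. The girth is at least $4R>2(2r+1)$, so every node within distance $2r+1$ of $j$ has a unique shortest path to $j$. Consequently $j$ has $d_j$ children, every other $v\in B_r(j)$ has $d_v-1$ children, and no factor is a child of two variables.

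If $a$ is a child of $v$, then $I_j(\partial a)\ge I_j(v)$. Hence
$$
\sum_{a\in A}I_j(\partial a)\ge I_j(j)+\sum_{v\in V}(d_v-1)I_j(v).
$$
Summing over $j$ proves (6).

### Conclusion

For each $\theta$, the marginals of $Y^\theta$ form a consistent family $\tau^\theta$. Substituting (4), (5) and (6) into (2) gives
$$
\log Z\le\int_0^1\mathcal B(\tau^\theta)\,d\theta+\frac{L|E|}{2\sqrt R}\le\log Z_B+\frac{L|E|}{2\sqrt R}.\qquad ∎
$$

## 4. The lower bound in Theorem 2

We need a standard consequence of the four functions theorem [AD], and we include its proof.

**Lemma 4.** *Let $f:\{0,1\}^\ell\to(0,\infty)$ have supermodular logarithm. Then so does any function obtained from $f$ by summing out coordinates.*

*Proof.* It suffices to sum out the last coordinate. For $x,y\in\{0,1\}^{\ell-1}$ and $i\in\{0,1\}$, put
$$
a_i=f(x,i),\quad b_i=f(y,i),\quad s_i=f(x\vee y,i),\quad t_i=f(x\wedge y,i).
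$$
Then $a_0b_0\le s_0t_0$ and $a_1b_1\le s_1t_1$. The numbers $a_0b_1$ and $a_1b_0$ are both at most $M=s_1t_0$, and their product is at most $Ms_0t_1$. Expanding $(M-a_0b_1)(M-a_1b_0)\ge0$ therefore gives $a_0b_1+a_1b_0\le s_1t_0+s_0t_1$. Adding the three inequalities yields $(a_0+a_1)(b_0+b_1)\le(s_0+s_1)(t_0+t_1)$. ∎

We now show that $\mathcal B(\tau)\le\log Z$ for every supermodular model and every consistent family $\tau$. By mixing $\tau$ with the uniform family and using continuity, we may assume that $\tau$ is strictly positive.

We use induction on the number of variables of degree at least $2$. If there are none, then $Z=\prod_a\sum_{x_a}e^{w_a(x_a)}$, and the claim is (1) applied to each factor.

Otherwise, let $v$ have neighbours $a_1,\dots,a_d$, where $d=d_v\ge2$. Split $v$ into $d$ variables of degree one, with spins $y_1,\dots,y_d$, attaching the $i$th to $a_i$. Let $g(y)$ be the partition function of the split model with these spins fixed. Then $Z=g(\mathbf 0)+g(\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. By Lemmas 4 and 3, there are numbers $c_1,\dots,c_d$, with mean $\bar c$, such that
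$$
g(y)\le g(\mathbf 0)\,e^{\sum_ic_iy_i}\quad\text{for all }y,\qquad g(\mathbf 1)=g(\mathbf 0)\,e^{d\bar c}.
$$

Put $\alpha=1-1/d$. In the split model, add to $w_{a_i}$ the term
$$
(\bar c-c_i)y_i+\alpha\log\tau_v(y_i).
$$
This term depends on one coordinate, so supermodularity is preserved. By Hölder's inequality, the new partition function $Z'$ satisfies
$$
Z'\le g(\mathbf 0)\bigl(\tau_v(0)^\alpha+\tau_v(1)^\alpha e^{\bar c}\bigr)^d\le g(\mathbf 0)\bigl(1+e^{d\bar c}\bigr)=Z.
$$

Regard $\tau$ as a consistent family for the new model, giving each copy of $v$ the law $\tau_v$. The added terms have total expectation $-(d-1)H(\tau_v)$. This exactly replaces the term of $v$ in $\mathcal B$, and the copies have no such term because they have degree one. So $\mathcal B(\tau)$ is unchanged. By induction, $\mathcal B(\tau)\le\log Z'\le\log Z$. ∎

## 5. Proof of Theorem 1

### Part (a)

Since $h$ is concave, $w_a(x_a)=-\beta h_{|x_a|}$ is supermodular. Also $|E|=d|V|$. By Theorem 2, it suffices to show that $\Phi(\beta,\cdot)$ attains its maximum at a zero of $F$, and that $\log Z_B=|V|\Phi^*(\beta)$.

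Put $\alpha=1-1/d$. For probability laws $\pi_1,\dots,\pi_k$ on $\{0,1\}$, define the symmetric function
$$
Q(\pi_1,\dots,\pi_k)=\sum_{x\in\{0,1\}^k}\psi_{|x|}\prod_{i=1}^k\pi_i(x_i)^\alpha.
$$
Let $\tau$ be a consistent family, which by continuity we may again take strictly positive. Share each term $(d-1)H(\tau_v)$ equally among the $d$ factors at $v$, and apply (1):
$$
\mathcal B(\tau)=\sum_a\Bigl(\mathbb E_{\tau_a}\Bigl[w_a+\alpha\sum_{v\in\partial a}\log\tau_v(x_v)\Bigr]+H(\tau_a)\Bigr)\le\sum_a\log Q\bigl((\tau_v)_{v\in\partial a}\bigr). \tag{7}
$$

The maximum of $Q$ exists by compactness, and we claim that it is attained with all arguments equal. With $\pi_3,\dots,\pi_k$ fixed, $Q$ is a bilinear form in $\pi_1^\alpha$ and $\pi_2^\alpha$. Its matrix is a nonnegative combination of the matrices
$$
\begin{pmatrix}\psi_i&\psi_{i+1}\\ \psi_{i+1}&\psi_{i+2}\end{pmatrix},\qquad 0\le i\le k-2.
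$$
These are positive semidefinite because $h$ is concave. By Cauchy–Schwarz,
$$
Q(\pi_1,\pi_2,\dots)^2\le Q(\pi_1,\pi_1,\dots)\,Q(\pi_2,\pi_2,\dots).
$$
So a maximizer remains a maximizer when $\pi_2$ is replaced by $\pi_1$. Replacing $\pi_3,\dots,\pi_k$ by $\pi_1$ in the same way proves the claim.

For $t\in\mathbb R$, define a law $\sigma_t$ on $\{0,1\}$ and a law $\nu_t$ on $\{0,1\}^k$ by
$$
\sigma_t(y)\propto e^{ty/\alpha},\qquad \nu_t(x)\propto\psi_{|x|}e^{t|x|}.
$$
Direct substitution gives $\frac dk\log Q(\sigma_t,\dots,\sigma_t)=\Phi(\beta,t)$. The laws $\sigma_t$ are dense among all laws on $\{0,1\}$, and $|A|=d|V|/k$. So (7) and the claim give
$$
\log Z_B\le|V|\sup_t\Phi(\beta,t).
$$

For the reverse inequality, let $\rho_t=\nu_t(x_1=1)$. From the definitions,
$$
\partial_t\Phi(\beta,t)=d\bigl(\rho_t-\sigma_t(1)\bigr),\qquad
\log\frac{\rho_t}{1-\rho_t}=\log\frac{\sigma_t(1)}{\sigma_t(0)}+\frac{F(\beta,t)}{d-1}.
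$$
Thus $\partial_t\Phi$ has the same sign as $F$. Since $F(\beta,t)+t$ is bounded in $t$, the function $\Phi(\beta,\cdot)$ attains its maximum at some $t^*$, and $F(\beta,t^*)=0$.

Then $\rho_{t^*}=\sigma_{t^*}(1)$, so the laws $\tau_a=\nu_{t^*}$ and $\tau_v=\sigma_{t^*}$ form a consistent family. For this family (7) is an equality, by the equality case of (1). Hence $\log Z_B=|V|\Phi(\beta,t^*)$. ∎

### Part (b)

For symmetric $h$, the function $\Phi(\beta,\cdot)$ is even. By (a) and (Z), it suffices to prove that
$$
D(\beta):=\Phi(\beta,\mathfrak g(\beta))-\Phi(\beta,0)\ge0\qquad\text{for }\beta>\beta_c.
$$
We have $D(\beta)\to0$ as $\beta\downarrow\beta_c$. Since $\partial_t\Phi$ vanishes at $t=\mathfrak g(\beta)$,
$$
D'(\beta)=\frac dk\bigl(\mathbb E_{\nu_0}h_{|x|}-\mathbb E_{\nu_t}h_{|x|}\bigr),\qquad t=\mathfrak g(\beta).
$$
Let $\xi=\bigl||x|-k/2\bigr|$. By symmetry and concavity, $h_{|x|}$ is a nonincreasing function of $\xi$. The law of $\xi$ under $\nu_t$ is its law under $\nu_0$ reweighted by the increasing function $\cosh(t\xi)$. Such a reweighting cannot increase the mean of a nonincreasing function, by Chebyshev's sum inequality. Therefore $D'\ge0$, and so $D\ge0$. ∎

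## 6. Why the limit must be stated as a maximum

This section is not used in the proofs above. In [M], assertion (Z) is derived from the claim that $F(\beta,\cdot)$ is concave on $[0,\infty)$. The proof of that claim, in Section 3 of [M], passes from concavity in each coordinate separately to concavity along the diagonal. This omits the mixed partial derivatives. The following example shows that (Z) itself can fail.

Take $d=2$, $k=8$, $h_0=h_8=-1$ and $h_1=\dots=h_7=0$. This sequence is symmetric and concave. Subdividing every edge of $8$-regular graphs of large girth gives $(2,8)$-biregular graphs of large girth. Put $\lambda=e^\beta-1$, $z=e^t$, $s=z+z^{-1}$ and $u=1/s$. Then
$$
F(\beta,t)=\log\frac{(1+z)^7+\lambda z^7}{z\bigl((1+z)^7+\lambda\bigr)},\qquad
e^{4\Phi(\beta,t)}=(1+2u)^4+\lambda(1-4u^2+2u^4).
$$
In particular, $e^{4\Phi(\beta,0)}=16+\lambda/8$. For $t>0$, cancelling $z^2-1$ turns the equation $F=0$ into $(1+z)^6=\lambda z(1+z^2+z^4)$, that is,
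$$
(s+2)^3=\lambda(s^2-1),\qquad s>2.
$$

**Assertion (Z) fails.** At $\lambda=15$ the equation is $s^3-9s^2+12s+23=0$. This cubic takes the values $23,5,-9,9$ at $s=0,3,4,7$. So it has one negative root, one root in $(3,4)$ and one in $(4,7)$. Hence $F(\log16,\cdot)$ has two positive zeros.

**The largest zero can give the wrong limit.** One might define $\mathfrak g(\beta)$ as the largest zero of $F(\beta,\cdot)$, which corresponds to the all-ones boundary condition. At $\lambda=15$ both positive zeros have $u<1/3$. At each of them,
$$
e^{4\Phi(\beta,t)}=16+8u-36u^2+32u^3+46u^4\le16+8u-20u^2\le16.8.
$$
But Theorem 1(a) gives $e^{4\Phi_G(\beta)}\ge e^{4\Phi(\beta,0)}=17.875$ for every $G$.

**The stability threshold can also give the wrong limit.** Section 3 of [M] defines $\beta_c=\inf\{\beta:\partial_tF(\beta,0)>0\}$, with $\mathfrak g=0$ below $\beta_c$. Here $\partial_tF(\beta,0)=-1+7\lambda/(128+\lambda)$, so $\beta_c$ corresponds to $\lambda=64/3$. At $\lambda=20$ this definition predicts $e^{4\Phi_{G_n}(\beta)}\to18.5$. But the all-zero configuration alone gives $e^{4\Phi_G(\beta)}\ge e^\beta=21$.

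In both cases the true limit is $\max_t\Phi(\beta,t)$, by Theorem 1(a).
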